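\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

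\title{The Cauchy problem of New General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
New General Relativity is the one-parameter teleparallel theory of M{\o}ller, Hayashi and Shirafuji. We find its characteristic cones and prove that regular analytic data determine the torsion. The smooth Cauchy problem is well posed for one open set of data and linearly ill posed for another. For regular data the equations are always either non-hyperbolic or superluminal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a teleparallel theory of gravity the dynamical field is a coframe $\theta^a$, and the action is only required to be invariant under constant Lorentz transformations. The basic example, due to M{\o}ller \cite{Mol} and to Hayashi and Shirafuji \cite{HS}, adds the square of the axial torsion $\theta^a\wedge d\theta_a$ to the Einstein--Hilbert Lagrangian. It is called New General Relativity (NGR). It contains the Schwarzschild solution, its linearisation about Minkowski space is free of ghosts, and it is still studied as an alternative to Einstein's theory \cite{BBDH,HKS}.

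Whether NGR has a reasonable Cauchy problem is an old question. Kopczy\'nski \cite{Kop} found solutions whose torsion is not determined by initial data, see also \cite{MN}. Nester \cite{Nes} argued that this defect is confined to special solutions. The Hamiltonian analyses of Cheng, Chern and Nester \cite{CCN} and of Tomonari and Blixt \cite{TB} support this view and give six degrees of freedom. On the other hand, the gauge symmetry of the linearised theory is lost at the next order \cite{BD}, and in related theories such changes in the constraint structure come with acausal characteristics \cite{CNY,OINC}. A count of constraints decides neither existence nor stability of solutions. As far as we know, no existence theorem for general data has been proved for NGR, and its characteristic cones have not been found.

This paper provides both. We write the action as
\begin{equation}\label{action}
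S[\theta,v]=\int_M \frac12 R\,\vol+v\wedge\theta^a\wedge d\theta_a+\frac{\mu}{2}\,v\wedge *v ,
\end{equation}
where $\mu\neq0$ is the coupling constant and the auxiliary one-form $v$ is, on shell, proportional to the dual of the axial torsion. The analysis is governed by two quadratic forms on covectors,
\begin{equation}\label{QP}
Q(\xi)\,\vol=v\wedge\xi\wedge \xi_a\,d\theta^a,\qquad P(\xi)=Q(\xi)+\frac{\mu}{2}v^2\xi^2 .
\end{equation}
We call Cauchy data on $\{t=0\}$ \emph{regular} if $v^2$, $Q(dt)$ and $P(dt)$ do not vanish. For regular data, and for either sign of $\mu$, we prove the following.

\begin{enumerate}
\item Besides the light cone, the characteristic cones are $Q=0$ and $P=0$ (Corollary \ref{cor:char}).
\item Analytic data have an analytic development, unique up to diffeomorphisms. The same holds in Gevrey classes of index $s<3/2$ if $Q$ and $P$ are strictly hyperbolic. If moreover the three cones are disjoint, the problem is well posed in $C^\infty$ (Theorem \ref{thm:main}).
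\item If $Q$ or $P$ has a non-real root, the linearised equations satisfy no estimate with a finite loss of derivatives (Theorem \ref{thm:ill}).
\item If all roots are real, then $Q$ or $P$ vanishes on a timelike covector, so that some characteristic is superluminal (Theorem \ref{thm:causal}).
\end{enumerate}
The smoothly well-posed and the ill-posed data both form nonempty open sets, and both occur arbitrarily close to Minkowski space (Corollary \ref{cor:mixed}). Thus Nester's expectation is correct, in that regular data predict the torsion. However, no regular data evolve causally.

The difficulty is that the ten equations for $v$ and for the Lorentz part of the coframe have a symbol of rank at most eight. As in the method of Velo and Zwanziger \cite{VZ}, we recover the missing equations as differential consequences. Their symbol on the two-dimensional kernel has determinant proportional to $QP$. The main step, Proposition \ref{prop:alg}, turns the resulting overdetermined system into a determined one in such a way that both this system and the system propagating the constraints reduce to the scalar principal part $\xi^2QP$.

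\begin{remark}
All results are local in time, and the examples are local in space. We do not treat points where $v^2=0$. When $Q$ and $P$ are strictly hyperbolic but the cones meet, we prove the Gevrey result and leave well-posedness in $C^\infty$ open.
\end{remark}

\subsection*{Nomenclature}
The name NGR is also used for the whole family of parity-even Lagrangians quadratic in the torsion. The member studied here is then called one-parameter NGR \cite{HKS}, or Type 2 \cite{TB}. We use the Weitzenb\"ock gauge, in which the torsion is $d\theta^a$. Our $v$ is the axial torsion up to a constant, and should not be confused with the vector torsion, which often carries the same letter.

\section{Systems with scalar principal part}\label{sec:pde}

Let $\Sigma$ be an oriented real-analytic three-manifold, identified with $\{t=0\}$ in $\mathbb R\times\Sigma$. Derivatives are taken with a fixed analytic torsion-free connection $\mathring\nabla$. If $\cM(\xi)$ is a homogeneous polynomial with matrix coefficients, $\cM(\partial)$ denotes the corresponding operator, with the coefficients on the left.

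A real homogeneous polynomial $F$ with $F(dt)\ne0$ is \emph{weakly hyperbolic} if the roots of $z\mapsto F(z\,dt+\zeta)$ are real for every real $\zeta$. It is \emph{strictly hyperbolic} if they are also simple whenever $\zeta$ is not a multiple of $dt$. We need the following classical results, due to Cauchy and Kovalevskaya, to Leray and Ohya \cite{LO}, and to Leray and Dionne \cite{Ler,Dio}. See also \cite[Appendix IV]{CB09} and \cite[Chapter 5]{Tay}.

\begin{theorem}\label{thm:leray}
Let $\chi(x,j^1U;\xi)$ be a real scalar polynomial, homogeneous of degree $m\geq2$ in $\xi$. Consider the system
\[
\chi(x,j^1U;\partial)U=f(x,j^{m-1}U),
\]
with coefficients and Cauchy data of class $\mathscr C$. Assume that one of the following holds along the data:
\begin{itemize}
\item[(a)] $\mathscr C$ is the analytic class and $\chi(dt)\neq0$;
\item[(b)] $\chi$ is a product of $r$ strictly hyperbolic polynomials with coefficients of class $\mathscr C$, and $\mathscr C$ is the Gevrey class of index $s$, with $1<s<r/(r-1)$;
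\item[(c)] $\mathscr C=C^\infty$ and $\chi$ is strictly hyperbolic.
\end{itemize}
Then there is a solution of class $\mathscr C$ near $\Sigma$, and its germ along $\Sigma$ is unique in this class. In case (c) it depends continuously on the data in $C^\infty$, locally near $\Sigma$, and linear systems of this form satisfy energy estimates with finite speed of propagation.
\end{theorem}

The next lemma is a form of the diagonalisation used in \cite{CB66}.

\begin{lemma}\label{lem:diag}
Let $\cR(U)=\cM(x,j^1U;\partial)U+f(x,j^1U)$ be a square system of second order. Let $\chi$ be as in Theorem \ref{thm:leray}, with $m=6$, and suppose that $\cM^\#=\chi\cM^{-1}$ is polynomial in $\xi$, with all coefficients of class $\mathscr C$. Then the existence, uniqueness and continuity statements hold for $\cR(U)=0$, with data $(U,\partial_tU)|_\Sigma$.
\end{lemma}

\begin{proof}
The matrix $\cM(dt)$ is invertible, so the equation determines all higher derivatives of $U$ on $\Sigma$. The system $\cM^\#(\partial)\cR(U)=0$ has the form required in Theorem \ref{thm:leray}. This gives uniqueness.

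For existence, solve the latter system with the derivatives of order at most five just determined. Then $Y=\cR(U)$ vanishes on $\Sigma$ with its derivatives of order at most three. Since $\cM^\#(\partial)Y=0$ and $\cM^\#(dt)$ is invertible, $Y$ vanishes to infinite order on $\Sigma$. The linear system $\cM(\partial)\cM^\#(\partial)Y=0$ has principal part $\chi$, so $Y=0$. Continuity is inherited from the sixth-order system.
\end{proof}

\section{New General Relativity in the coframe formalism}\label{sec:ngr}

Let $\theta^a$ be a positively oriented coframe on a four-manifold $M$, with dual frame $e_a$. We set $\eta=\mathrm{diag}(-1,1,1,1)$, $g=\eta_{ab}\theta^a\theta^b$, $\vol=\theta^0\wedge\dots\wedge\theta^3$ and $T^a=d\theta^a$. The symbols $\nabla$, $R$ and $G$ denote the Levi-Civita connection, the scalar curvature and the Einstein tensor of $g$. Vectors and covectors are identified through $g$. We write $\xi\cdot v$ for the scalar product and $\xi^2=\xi\cdot\xi$, and we normalise the Hodge star by $\xi\wedge*\xi=\xi^2\vol$.

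\begin{definition}
New General Relativity is the theory with fields $U=(\theta^a,v_a)$ and action \eqref{action}, where $v=v_a\theta^a$.
\end{definition}

Eliminating $v$ replaces the last two terms of \eqref{action} by $\frac1{2\mu}H\wedge*H$, with $H=\theta^a\wedge T_a$. This is the usual form of the theory.

Let $\tau=(\operatorname{div}e_a)\,\theta^a$, so that $d(\theta^a\wedge\theta^b\wedge\theta^c)=\tau\wedge\theta^a\wedge\theta^b\wedge\theta^c$, and put
\[
Dv_a=dv_a+v_a\tau,\qquad \beta^{ab}\,\vol=v\wedge\theta^a\wedge T^b .
\]
The symmetric tensor $Q^{ab}$ associated with \eqref{QP} is the symmetric part of $\beta^{ab}$.

\begin{proposition}\label{prop:EL}
The field equations are
\begin{subequations}\label{EL}
\begin{align}
A&:=Dv_a\wedge\theta^a=0,\\
B&:=\theta^a\wedge T_a+\mu*v=0,\\
\cG&:=G-2Q+\mu\,v\otimes v-\tfrac{\mu}{2}v^2g=0 .
\end{align}
\end{subequations}
For arbitrary fields, $\nabla_a\cG^{ab}$ is a linear differential expression of first order in $(A,B)$.
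\end{proposition}

\begin{proof}
Write $\delta\theta^a=(h^a{}_b+k^a{}_b)\theta^b$, with $h$ symmetric and $k$ skew, and vary the one-form $v$ independently. We have $\delta H=2\,\delta\theta^a\wedge T_a-d(\theta^a\wedge\delta\theta_a)$. Up to an exact form, therefore,
\[
v\wedge\delta H=(h_{ab}+k_{ab})\bigl(dv\wedge\theta^b\wedge\theta^a+2\beta^{ba}\vol\bigr).
\]
The symmetric part of the bracket is $2Q^{ab}\vol$. Its skew part is
\begin{equation}\label{skew}
dv\wedge\theta^b\wedge\theta^a+(\beta^{ba}-\beta^{ab})\vol=d(v\wedge\theta^b\wedge\theta^a)=A\wedge\theta^b\wedge\theta^a .
\end{equation}
The other terms of the action depend on $\theta$ only through $g$, and $\delta g=2h$. Hence
\[
\delta S=\int_M-\cG^{ab}h_{ab}\,\vol+k_{ab}\,A\wedge\theta^b\wedge\theta^a+\delta v\wedge B .
\]
For the last statement, insert the Lie derivative along a compactly supported vector field, use $\delta S=0$, and integrate by parts.
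\end{proof}

Two algebraic facts follow at once. First, $v_a\beta^{ab}=0$. Second, $v\wedge B=(\tr Q+\mu v^2)\vol$. Thus, when $B=0$,
\begin{equation}\label{traces}
Q(v)=0,\qquad \tr Q=-\mu v^2,\qquad \tr P=\mu v^2 .
\end{equation}

\begin{remark}
The trace of $\cG=0$ gives $R=\mu v^2$. On a solution the two forms can therefore be read off from the curvature:
\[
2P=\mathrm{Ric}+\mu\,v\otimes v,\qquad 2Q=\mathrm{Ric}+\mu\,v\otimes v-R\,g .
\]
\end{remark}

The field equations imply two further equations of first order. Define
\[
C\,\vol=v\wedge Dv_a\wedge T^a,\qquad C'\,\vol=T^a\wedge T_a+\mu\,d{*v}.
\]

\begin{lemma}\label{lem:identities}
For arbitrary fields,
\begin{equation}\label{identities}
v\wedge(dA+\tau\wedge A)=-C\,\vol,\qquad dB=C'\,\vol .
\end{equation}
In particular $C=C'=0$ on every solution.
\end{lemma}

\begin{proof}
From $d(Dv_a)=dv_a\wedge\tau+v_a\,d\tau$ we get $dA+\tau\wedge A=d\tau\wedge v-Dv_a\wedge T^a$, which gives the first identity. The second is immediate.
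\end{proof}

\section{Cauchy problem}

From now on $v^2\neq0$. We fix the diffeomorphisms by the wave gauge $W=0$, where $W^a=\frac12g^{bc}(\Gamma-\mathring\Gamma)^a_{bc}$ and $\Gamma-\mathring\Gamma$ is the difference between $\nabla$ and $\mathring\nabla$. Set
\begin{align}
\cR_0&=\cG_{ab}-\nabla_aW_b-\nabla_bW_a+g_{ab}\nabla^cW_c,\label{R0}\\
\cE&=\bigl(A+W\wedge v,\ -\tfrac12B,\ C,\ \tfrac12v^2C'\bigr).\notag
\end{align}
Taking frame components, we regard $\cE$ as an $\mathbb R^{12}$-valued function of the first jet of $U$. We write elements of $\mathbb R^{12}$ as $(\sa,\sbb,\scc,\scc')$, where $\sa$ is a two-form, $\sbb$ is a three-form and $\scc,\scc'$ are scalars.

\subsection{The symbol}

A variation of $U$ is a triple $V=(h,k,w)$, where $\delta\theta^a=(h^a{}_b+k^a{}_b)\theta^b$ and $\delta v_a=w_a$. We identify $k$ with the two-form $\frac12k_{ab}\theta^a\wedge\theta^b$, and $w$ with $w_a\theta^a$. The symbol $\sigma$ of an expression is its first variation when its highest derivatives are varied by $\xi\otimes V$, or by $\xi\otimes\xi\otimes V$ for $\cR_0$. \emph{No field equation is assumed in this subsection.}

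We have $\sigma(T^a)=\xi\wedge\delta\theta^a$ and
\[
\sigma(\tau)=(\tr h)\xi-\iota_\xi h-\iota_\xi k,\qquad \sigma(W)=\iota_\xi h-\tfrac12(\tr h)\xi .
\]
As usual in wave gauge, $\sigma(\cR_0)=-\xi^2(h-\frac12g\tr h)$. The first two components of $\sigma(\cE)V$ are
\begin{equation}\label{ab}
\sa=\xi\wedge\bigl(w+\tfrac12(\tr h)v\bigr)-\iota_\xi k\wedge v,\qquad \sbb=\xi\wedge k .
\end{equation}

We make two changes of variables. On variations, put
\[
o=k\wedge v,\qquad q=w\wedge v,\qquad p=w+\tfrac12(\tr h)v+\iota_vk .
\]
Since $v^2k=\iota_vo+q-p\wedge v$, the map $V\mapsto(h,o,q,p)$ is an isomorphism onto the quadruples with $o\wedge v=0$ and $q\wedge v=0$. On $\mathbb R^{12}$, put
\[
\sff=\sa-\iota_v\sbb,\qquad \sm=\sbb\wedge v,\qquad \sn=\sa\wedge v .
\]
These determine $\sa$ and $\sbb$, because $v^2\sbb=\sn-\sff\wedge v-\iota_v\sm$. Taking the wedge product of the last formula with $\xi$, we find
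\begin{equation}\label{sid}
v\wedge\sss=\xi\wedge\sn-v^2\,\xi\wedge\sbb,\qquad\text{where }\ \sss:=\iota_\xi\sm-\xi\wedge\sff .
\end{equation}
Finally, let
\[
\cI(\xi)(\sa,\sbb,\scc,\scc')=(\xi\wedge\sn,\ \xi\wedge\sbb),
\]
and define two variations with $h=0$:
\begin{equation}\label{XZ}
X:\ k=\xi\wedge v,\ \ w=v^2\xi-(\xi\cdot v)v;\qquad\quad Z:\ k=-\xi\wedge v,\ \ w=(\xi\cdot v)v .
\end{equation}
In the variables $(o,q,p)$ they read $X=(0,v^2\xi\wedge v,0)$ and $Z=(0,0,v^2\xi)$.

\begin{lemma}\label{lem:symbol}
The symbol of $\cE$ has the following properties.
\begin{itemize}
\item[(i)] On $\sigma(\cE)V$,
\[
\sff=\xi\wedge p-\iota_\xi o,\qquad \sm=\xi\wedge o,\qquad \sn=\xi\wedge q,\qquad \sss=\xi^2o .
\]
\item[(ii)] The symbol of $v\wedge T^a$ vanishes on $X$ and $Z$, and
\[
\sigma(\cE)X=v^2\,(0,0,Q(\xi),-Q(\xi)),\qquad \sigma(\cE)Z=v^2\,(0,0,0,P(\xi)).
\]
\item[(iii)] Let $\xi$ be a complex covector with $\xi^2\neq0$ and $\xi\wedge v\ne0$. On the variations with $h=0$, the map $V\mapsto(\sa,\sbb)$ has rank eight. Its kernel is spanned by $X$ and $Z$, and its image is given by $\xi\wedge\sn=\xi\wedge\sbb=0$.
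\end{itemize}
\end{lemma}

\begin{proof}
The formulas for $\sm$ and $\sn$ are clear from \eqref{ab}. The one for $\sff$ follows from
\[
\iota_v(\xi\wedge k)=(\xi\cdot v)k-\xi\wedge\iota_vk,\qquad \iota_\xi o=\iota_\xi k\wedge v+(\xi\cdot v)k .
\]
Then $\sss=\iota_\xi(\xi\wedge o)+\xi\wedge\iota_\xi o=\xi^2o$. This proves (i), and also that $\sa=\sbb=0$ on $X$ and $Z$.

On $X$ we have $\delta\theta^a=\xi^av-v^a\xi$ and $\sigma(\tau)=(\xi\cdot v)\xi-\xi^2v$. On $Z$ both change sign. Using $\sigma(Dv_a)=w_a\xi+v_a\sigma(\tau)$, we obtain
\begin{align*}
X:&\quad\sigma(T^a)=\xi^a\,\xi\wedge v, & \sigma(Dv_a)&=v^2\xi_a\,\xi-\xi^2v_a\,v,\\
Z:&\quad\sigma(T^a)=-\xi^a\,\xi\wedge v, & \sigma(Dv_a)&=\xi^2v_a\,v .
\end{align*}
So $v\wedge\sigma(T^a)=0$ in both cases, and $\sigma(C)\vol=v\wedge\sigma(Dv_a)\wedge T^a$. This gives $\sigma(C)=v^2Q$ on $X$ and $\sigma(C)=0$ on $Z$. Next, $d{*v}=(Dv_a\cdot\theta^a)\vol$, whose symbol is $0$ on $X$ and $v^2\xi^2\vol$ on $Z$. The symbol of $T^a\wedge T_a$ is $-2Q\,\vol$ on $X$ and $2Q\,\vol$ on $Z$. Hence $\sigma(C')=-2Q$ on $X$ and $\sigma(C')=2P$ on $Z$, which proves (ii).

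For (iii), suppose $\sa=\sbb=0$. By (i) we get $o=0$, and then $\xi\wedge p=0$ and $\xi\wedge w\wedge v=0$. So $p$ is a multiple of $\xi$ and $q$ is a multiple of $\xi\wedge v$. The kernel is thus spanned by $X$ and $Z$, and the rank is $10-2=8$. The two independent equations $\xi\wedge\sn=\xi\wedge\sbb=0$ hold on the image, so they define it.
\end{proof}

\begin{corollary}\label{cor:char}
Let $\xi^2\neq0$ and $\xi\wedge v\neq0$. The symbol of $(\cR_0,\cE)$ has a nonzero kernel if and only if $Q(\xi)P(\xi)=0$. The kernel is spanned by $X$ if $Q(\xi)=0$, and by $Z$ if $P(\xi)=0$.
\end{corollary}

\begin{proof}
The symbol of $\cR_0$ forces $h=0$, and the rest is Lemma \ref{lem:symbol}. The forms $Q$ and $P$ cannot vanish together, since $P-Q=\frac\mu2v^2\xi^2$.
\end{proof}

\begin{remark}
These polarisations are not gauge. An infinitesimal diffeomorphism has $\delta\theta^a=\epsilon^a\xi$ at leading order, and this has $h\neq0$ unless $\epsilon=0$.
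\end{remark}

We now select ten combinations of the derivatives of $\cE$. From here on,
\[
\chi(\xi)=\xi^2\,Q(\xi)\,P(\xi).
\]

\begin{proposition}\label{prop:alg}
There is a matrix $\cD(\xi)$ with ten rows and twelve columns, linear in $\xi$ and analytic in the first jet of $U$, such that the square matrices
\[
\cM=\begin{pmatrix}\sigma(\cR_0)\\ \cD\,\sigma(\cE)\end{pmatrix},\qquad
\cS=\begin{pmatrix}\cD\\ \cI\end{pmatrix}
\]
have the following property: $\chi\cM^{-1}$ and $\chi\cS^{-1}$ are polynomial in $\xi$, with coefficients analytic in the first jet of $U$.
\end{proposition}

\begin{proof}
The components $\scc$ and $\scc'$ of $\sigma(\cE)V$ are bilinear in $\xi$ and $(h,o,q,p)$. Evaluate them on $Z$ and $X$ by Lemma \ref{lem:symbol}(ii).

The part of $\scc$ that depends on $p$ vanishes for $p=\xi$. It therefore equals $\kappa(\xi\wedge p)$, for a linear functional $\kappa$ on two-forms. The part that depends on $q=w\wedge v$ can be written as $w\cdot L$, where the vector $L$ is linear in $\xi$. The part of $\scc'$ that depends on $p$ can be written as $p\cdot L'$, again with $L'$ linear in $\xi$. These vectors satisfy
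\[
v\cdot L=0,\qquad \xi\cdot L=Q(\xi),\qquad \xi\cdot L'=P(\xi).
\]
Put $\tilde\scc=\scc-\kappa(\sff)$ and define $\cD=(\cD_1,\cD_2,\cD_3)$ on $\mathbb R^{12}$ by
\begin{equation}\label{D}
\cD_1=\frac{1}{v^2}\,v\wedge\iota_v\sss,\qquad
\cD_2=\iota_L\sn+\tilde\scc\;\xi\wedge v,\qquad
\cD_3=\iota_{L'}\sff+\scc'\,\xi .
\end{equation}
The three components take values in the spaces of $o$, $q$ and $p$, of dimensions three, three and four. Through the isomorphism $V\mapsto(h,o,q,p)$ we regard $\cD$ as taking values in the variations with $h=0$.

By Lemma \ref{lem:symbol}(i), on $\sigma(\cE)V$ we have
\[
\cD_1=\xi^2o,\qquad \cD_2=Q\,q+(\text{terms in }h,o),\qquad \cD_3=P\,p+(\text{terms in }h,o,q).
\]
Up to an invertible algebraic operation on its first ten rows, $\cM$ therefore has the block form
\[
\begin{pmatrix}\xi^2\,\mathrm{id}&0&0\\ *&Q\,\mathrm{id}&0\\ *&*&P\,\mathrm{id}\end{pmatrix}
\]
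with respect to the three groups of variables $(h,o)$, $q$ and $p$. Each entry of the inverse has a denominator dividing $\xi^2QP$. This proves the claim for $\cM$.

We turn to $\cS$. For a linear expression in $(\sa,\sbb,\scc,\scc')$, write $\equiv0$ if it is a combination of the rows of $\cS$ with coefficients polynomial in $\xi$. By \eqref{sid} we have $v\wedge\sss\equiv0$. Together with $\cD_1\equiv0$ this gives $\sss\equiv0$. Now
\begin{align*}
\xi\wedge\sss&=\xi^2\sm,\\
\xi\wedge\cD_2&=Q\,\sn-\iota_L(\xi\wedge\sn), & \iota_L\cD_2&=Q\,\tilde\scc\,v,\\
\xi\wedge\cD_3&=P\,\sff-\iota_{L'}(\xi\wedge\sff), & \iota_{L'}\cD_3&=P\,\scc' .
\end{align*}
Hence $\xi^2\sm$, $Q\sn$, $Q\tilde\scc$ and $P\scc'$ are all $\equiv0$. Moreover $P\sff\equiv\iota_{L'}\iota_\xi\sm$, so $\xi^2P\sff\equiv0$. The quantities $\sff,\sm,\sn,\tilde\scc,\scc'$ determine $(\sa,\sbb,\scc,\scc')$, and $\chi$ times each of them is $\equiv0$. So $\chi\,\mathrm{id}=\cS^\#\cS$ for a polynomial matrix $\cS^\#$. The only divisions made were by $v^2$, so all coefficients are analytic.
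\end{proof}

\subsection{Cauchy data}

A solution induces on a spacelike hypersurface $\Sigma$ the pullbacks $\vartheta^a$ of $\theta^a$, the four functions $v_a$, and the second fundamental form $K=\frac12\mathcal L_\nu g$, where $\nu$ is the unit normal. Write $\gamma=\eta_{ab}\vartheta^a\vartheta^b$ and $\bar v=v_a\vartheta^a$. The components $\nu^a$ are determined by $\vartheta$ and the orientations. In coordinates with $\partial_t=\nu$ on $\Sigma$ we have there
\begin{equation}\label{normal}
\theta^a=\nu^a\,dt+\vartheta^a,\qquad dt=-\nu_a\theta^a,\qquad \vol=dt\wedge\vol_\gamma .
\end{equation}

\begin{definition}
\emph{Cauchy data} on $\Sigma$ are triples $(\vartheta^a,v_a,K)$, with $\gamma$ positive definite, that satisfy
\begin{subequations}\label{constraints}
\begin{align}
\bar v\wedge dv_a\wedge\vartheta^a&=0,\label{con1}\\
\vartheta^a\wedge d\vartheta_a&=\mu\,(\nu\cdot v)\,\vol_\gamma,\label{con2}\\
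\bigl(G^{ab}\nu_b+\mu(\nu\cdot v)v^a-\tfrac\mu2v^2\nu^a\bigr)\vol_\gamma&=2\bar v\wedge d\vartheta^a-d\bar v\wedge\vartheta^a .\label{con3}
\end{align}
\end{subequations}
Here $G^{ab}\nu_b$ stands for the Gauss--Codazzi expression, whose normal part is $\frac12(R_\gamma+(\tr K)^2-|K|^2)$ and whose tangential part is $\operatorname{div}K-d\tr K$. A \emph{development} is a solution of \eqref{EL} near $\Sigma$ that induces the data.
\end{definition}

The constraints are necessary. Equations \eqref{con1} and \eqref{con2} are the pullbacks of $v\wedge A=0$ and $B=0$. If $A=0$, then \eqref{skew} gives
\[
2Q^{ab}\nu_b\,\vol=dt\wedge(2v\wedge T^a-dv\wedge\theta^a),
\]
so that \eqref{con3} is equivalent to $\cG^{ab}\nu_b=0$.

The values of $Q$ and $P$ on $dt$ are intrinsic to $\Sigma$:
\begin{equation}\label{Qdt}
Q(dt)\,\vol_\gamma=\bar v\wedge\nu_a\,d\vartheta^a,\qquad P(dt)=Q(dt)-\tfrac\mu2v^2 .
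\end{equation}
The data are \emph{regular} if $v^2Q(dt)P(dt)$ vanishes nowhere. In that case $dt\wedge v\neq0$.

\begin{lemma}\label{lem:jet}
Let regular data be given, and define $U|_\Sigma$ by \eqref{normal}. There is a unique choice of $\partial_tU|_\Sigma$ that induces $K$ and makes $W$ and $\cE$ vanish on $\Sigma$. At each point it is an analytic function of $K$ and of the first jet of $(\vartheta^a,v_a)$. Every first jet of $U$ that induces the data and satisfies $A=B=0$ has the same $Q$ and $P$.
\end{lemma}

\begin{proof}
Regard $\partial_tU$ as a variation $(h,k,w)$. The tangential part of $h$ is $K$, and its other four components are fixed by $W=0$. The pair $(A,B)$ is then an affine function of $(k,w)$, whose linear part is given by \eqref{ab} at $\xi=dt$. By Lemma \ref{lem:symbol}(iii), the equations $A=B=0$ can be solved if and only if $dt\wedge A\wedge v=0$ and $dt\wedge B=0$. These are \eqref{con1} and \eqref{con2}. The solutions form an affine plane with directions $X$ and $Z$.

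By Lemma \ref{lem:symbol}(ii), $v\wedge T^a$ is constant on this plane, and hence so are $Q$ and $P$. The same lemma gives the derivatives of $(C,\frac12v^2C')$ along $X$ and $Z$, and they are constant too. So $(C,C')$ is an affine function on the plane, with determinant a nonzero multiple of $Q(dt)P(dt)$. It has exactly one zero.

For the last statement, a change of coordinates that fixes $\Sigma$ brings any first jet to the form \eqref{normal} with $W=0$. If $A=B=0$, the jet then lies on the plane above.
\end{proof}

\begin{remark}
The device of fixing the directions in a degenerate kernel by an additional algebraic equation on the boundary is also used by Cattaneo and Schiavina for the Palatini--Cartan--Holst connection \cite{CS}. There the kernel is divided out, whereas here it carries two propagating modes.
\end{remark}

Thus regular data determine the quadratic forms $Q$ and $P$ at each point of $\Sigma$.

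\begin{definition}
At a point of $\Sigma$, regular data are called
\begin{itemize}
\item \emph{hyperbolic} if $Q$ and $P$ are strictly hyperbolic;
\item \emph{separated} if they are hyperbolic and $Q(\xi)\neq0$ for all real null $\xi\neq0$;
\item \emph{non-hyperbolic} if $Q$ or $P$ is not weakly hyperbolic.
\end{itemize}
\end{definition}

All three conditions are open. A nondegenerate quadratic form that is weakly hyperbolic is strictly hyperbolic. So wherever $\det Q\det P\neq0$, the data are either hyperbolic or non-hyperbolic. Since $P-Q=\frac\mu2v^2\xi^2$, a common zero of two factors of $\chi$ is a zero of all three. Hence the data are separated if and only if $\chi$ is strictly hyperbolic.

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:main}
Consider regular Cauchy data of class $\mathscr C$ on $\Sigma$, in one of the following cases:
\begin{itemize}
\item[(a)] $\mathscr C$ is the analytic class;
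\item[(b)] the data are everywhere hyperbolic and $\mathscr C$ is the Gevrey class of index $s$, with $1<s<3/2$;
\item[(c)] the data are everywhere separated and $\mathscr C=C^\infty$.
\end{itemize}
Then the data have a development of class $\mathscr C$. Any two such developments agree near $\Sigma$, up to a diffeomorphism that fixes $\Sigma$. In case (c) the development in wave gauge depends continuously on the data in $C^\infty$, locally near $\Sigma$.
\end{theorem}

\begin{proof}
Consider the reduced system
\begin{equation}\label{reduced}
\cR(U):=\bigl(\cR_0,\ \cD(\partial)\cE\bigr)=0 .
\end{equation}
It consists of twenty quasilinear equations of second order for twenty unknowns, and its symbol is $\cM$. By Proposition \ref{prop:alg} and Lemma \ref{lem:diag}, it has a unique solution of class $\mathscr C$ with the initial values given by Lemma \ref{lem:jet}. In case (c) this solution depends continuously on the data.

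We show that $Y=(\cE,W)$ vanishes. Let $O_j(Y)$ denote any linear differential expression of order at most $j$ in $Y$, with coefficients of class $\mathscr C$. Note that $A,B,C,C'$ are $O_0(Y)$, and so is $v\wedge d(W\wedge v)=-v\wedge W\wedge dv$. The identities \eqref{identities} therefore say that $\cI(\partial)\cE=O_0(Y)$. Next, take the divergence of $\cR_0=0$ and use the last statement of Proposition \ref{prop:EL}. Altogether,
\begin{equation}\label{subsidiary}
\cS(\partial)\cE=O_0(Y),\qquad \nabla^a\nabla_aW=O_1(Y).
\end{equation}

On $\Sigma$ we have $Y=0$ by construction, and $\cG^{ab}\nu_b=0$ by \eqref{con3}. Contracting $\cR_0=0$ with $\nu$ gives $\nabla_\nu W=0$ on $\Sigma$. Since $\cS(dt)$ is invertible, \eqref{subsidiary} shows by induction that $Y$ vanishes to infinite order on $\Sigma$. Apply $(\chi\cS^{-1})(\partial)$ to the first equation in \eqref{subsidiary} and $(QP)(\partial)$ to the second. The result is
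\[
\chi(\partial)Y=O_5(Y).
\]
By Theorem \ref{thm:leray}, $Y=0$ near $\Sigma$. Hence $A=B=0$ and $\cG=\cR_0=0$, and $U$ is a development.

Conversely, let a development of class $\mathscr C$ be given. Solve the wave map equation from it to $(\mathbb R\times\Sigma,\mathring\nabla)$, with the identity as initial value on $\Sigma$ and with $\nu$ mapped to $\partial_t$. This gives a diffeomorphism of class $\mathscr C$ near $\Sigma$, after which \eqref{normal} holds and $W=0$. By Lemma \ref{lem:identities} we then have $\cE=0$, so the development solves \eqref{reduced}. By Lemma \ref{lem:jet} it has the same initial values as the solution constructed above, and the two coincide near $\Sigma$.
\end{proof}

\begin{remark}
The data consist of $12+4+6$ functions, subject to six constraints and to four diffeomorphisms. This leaves twelve functions, in agreement with the six degrees of freedom of \cite{CCN,TB}.
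\end{remark}

\begin{remark}
Some regularity assumption is needed. For every function $\alpha(t,x)$, the coframe
\[
(\cosh\alpha\,dt+\sinh\alpha\,dx,\ \ \sinh\alpha\,dt+\cosh\alpha\,dx,\ \ dy,\ \ dz)
\]
solves \eqref{EL} with $v=0$. Choosing $\alpha$ supported in $t>0$ gives an ambiguity of the kind found by Kopczy\'nski. Note also that data with constant $\nu^a$ are never regular, because then $\nu_a\,d\vartheta^a=0$ in \eqref{Qdt}. In particular, one cannot take $\theta^0$ normal to $\Sigma$.
\end{remark}

\subsection{Non-hyperbolic data}

Let $U$ be a smooth solution whose data on $\Sigma$ are regular at a point $x_0$. In this subsection we take $\mathring\nabla$ to be the Levi-Civita connection of $U$, so that $W=0$ on the background. Let $\mathbb L$ be the linearisation of $(\cG,A,B,W)$ at $U$.

Choose coordinates $(t,y)$ centred at $x_0$, with $\Sigma=\{t=0\}$. Fix a small $r>0$ and put $\Omega_s=[0,s]\times\{|y|\le r\}$. We say that \emph{Hadamard's estimate holds} if there are $N$, $s_0>0$ and $c_0$ such that
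\begin{equation}\label{hadamard}
|V(s,0)|\le c_0\bigl(\|V\|_{C^N(\Omega_0)}+\|\mathbb LV\|_{C^N(\Omega_s)}\bigr)
\end{equation}
for all smooth $V$ and all $0<s\le s_0$. The norm on $\Omega_0$ includes time derivatives.

\begin{theorem}\label{thm:ill}
If the data are separated at $x_0$, Hadamard's estimate holds. If they are non-hyperbolic at $x_0$, it fails.
\end{theorem}

\begin{proof}
By \eqref{identities}, the linearisation of $(\chi\cM^{-1})(\partial)\cR(U)$ is a differential expression in $\mathbb LV$. Its principal part is $\chi(\partial)V$. In the separated case, \eqref{hadamard} thus follows from the energy estimates of Theorem \ref{thm:leray}(c) and the Sobolev inequality.

In the non-hyperbolic case we use the asymptotic solutions of Lax \cite{Lax}, see also \cite{Miz}. One of the forms $Q$ and $P$, call it $F$, vanishes at $x_0$ on a covector $\xi_0=z\,dt+\zeta$, with $\zeta=\zeta_i\,dy^i$ real and $\varrho:=-\operatorname{Im}z>0$. The root $z$ is simple. We have $\xi_0^2\neq0$, because $\xi^2$ has only real roots, and so the other form does not vanish at $\xi_0$. We also have $\xi_0\wedge v\neq0$, since otherwise taking imaginary parts would give $dt\wedge v=0$.

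Choose a constant linear map $\Pi$ from the pairs $(\sa,\sbb)$ to $\mathbb C^8$ that is injective on the eight-dimensional image in Lemma \ref{lem:symbol}(iii), taken at $(x_0,\xi_0)$. Let $\mathcal L$ be the linearisation of the twenty expressions
\[
\cR_0,\qquad \Pi(A+W\wedge v,-\tfrac12B),\qquad C,\qquad C' .
\]
By Lemma \ref{lem:symbol}, the determinant of its symbol $\sigma$ near $(x_0,\xi_0)$ is $F$ times a nonvanishing function.

We work with formal power series at $x_0$. Since the root is simple, there is a series $\varphi$ with
\[
F(x,d\varphi)=0,\qquad \varphi(0,y)=\zeta_iy^i+i|y|^2,\qquad \partial_t\varphi(0)=z .
\]
The matrix $\sigma(x,d\varphi)$ has corank one. Its left and right null vectors $\ell$ and $\rho$ satisfy $\ell\,(\partial\sigma/\partial\xi_t)\,\rho\neq0$, again because the root is simple. Insert
\[
V=e^{i\lambda\varphi}\sum_{j\ge0}\lambda^{-j}V_j
\]
into $\mathcal LV=0$, dividing each row by $\lambda$ raised to its order. At each step, the solvability condition is a scalar equation of first order for the component of $V_j$ along $\rho$. The coefficient of $\partial_t$ in it is a nonzero multiple of $\ell\,(\partial\sigma/\partial\xi_t)\,\rho$. These equations can be solved in formal power series, with $V_0(x_0)\neq0$.

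We claim that $\mathbb LV=0$ as a formal series. Let $Y$ be the linearisation of $(A+W\wedge v,-\frac12B,W)$ applied to $V$. If $Y\neq0$, let $(\sa,\sbb,W_0)$ be the coefficient of its highest power of $\lambda$. Linearising the identities that led to \eqref{subsidiary}, and using $\mathcal LV=0$, we obtain
\[
(d\varphi)^2\,W_0=0,\qquad d\varphi\wedge\sa\wedge v=d\varphi\wedge\sbb=0,\qquad \Pi(\sa,\sbb)=0 .
\]
This linear system is invertible at $x_0$, by the choice of $\Pi$. So the coefficient vanishes, and $Y=0$. The linearisation of $\cG$ then equals that of $\cR_0$, and the claim follows.

By Borel's lemma, realise $\varphi$ and the $V_j$ as smooth functions, keeping the given values of $\varphi(0,y)$. Let $V^\lambda$ be the sum over $j<N+3$, and take $s=\lambda^{-1/2}$. We have
\[
-\operatorname{Im}\varphi=\varrho t-|y|^2+O(t^2+t|y|).
\]
On $\Omega_s$ this gives $|e^{i\lambda\varphi}|\le \mathrm{const}\cdot e^{\varrho\sqrt\lambda-\lambda|y|^2/2}$. Consequently a term of $\mathbb LV^\lambda$ whose coefficient is flat at $x_0$ is $O(\lambda^{-\infty}e^{\varrho\sqrt\lambda})$ in $C^N(\Omega_s)$. All other terms carry a factor $\lambda^{-N-1}$ or smaller. Hence
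\[
\|\mathbb LV^\lambda\|_{C^N(\Omega_s)}=O\bigl(\lambda^{-1}e^{\varrho\sqrt\lambda}\bigr),\qquad \|V^\lambda\|_{C^N(\Omega_0)}=O(\lambda^N).
\]
On the other hand, $|V^\lambda(s,0)|$ is at least a positive constant times $e^{\varrho\sqrt\lambda}$. For large $\lambda$, the real or the imaginary part of $V^\lambda$ violates \eqref{hadamard}.
\end{proof}

\subsection{Causality}

A timelike characteristic covector is the normal of a wave front that moves faster than light. We show that such covectors cannot be avoided.

\begin{lemma}\label{lem:trace}
A weakly hyperbolic quadratic form $F$ that is negative on all timelike covectors has $\tr F\geq0$.
\end{lemma}

\begin{proof}
Use an orthonormal basis whose first element is the unit covector $dt$. Reality of the roots means that
\begin{equation}\label{reverse}
F(dt,\xi)^2\geq F(dt)\,F(\xi)\qquad\text{for all real }\xi .
\end{equation}
For timelike $\xi$ the right-hand side is positive. So $F(dt,\xi)$ does not vanish on the open half-cone containing $dt$, and it is negative there. This implies $\sum_i(F^{0i})^2\le(F^{00})^2$. Applying \eqref{reverse} to the spatial basis elements gives $F^{ii}\geq-(F^{0i})^2/|F^{00}|$. Therefore $\tr F=|F^{00}|+\sum_iF^{ii}\geq0$.
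\end{proof}

\begin{theorem}\label{thm:causal}
At every point of regular Cauchy data, either the data are non-hyperbolic, or there is a real timelike covector $\xi$ with $\xi\wedge v\neq0$ and $Q(\xi)P(\xi)=0$.
\end{theorem}

\begin{proof}
Suppose that $Q$ and $P$ are weakly hyperbolic and that neither vanishes on a timelike covector. Then each has a constant sign on timelike covectors.

Assume first that the signs are opposite. Since $Q=P$ on the light cone, both vanish there, so $Q$ is a multiple of $\xi^2$. As $Q(v)=0$ and $v^2\ne0$, we get $Q=0$. This contradicts $Q(dt)\neq0$.

Assume next that the signs agree. Lemma \ref{lem:trace}, applied to $Q$ and $P$ or to $-Q$ and $-P$, gives $\tr Q\cdot\tr P\geq0$. But $\tr Q\cdot\tr P=-\mu^2(v^2)^2<0$ by \eqref{traces}.

So one of the two forms has a timelike zero $z\,dt+\zeta$. Its roots are real and depend continuously on $\zeta$. After a small change of $\zeta$, the zero is still timelike and is not proportional to $v$.
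\end{proof}

By Corollary \ref{cor:char}, the covector in the theorem is characteristic, and its polarisation is not gauge.

\begin{remark}
The proof uses only \eqref{QP} and \eqref{traces}. These are unchanged by a cosmological constant, or by matter that couples to the coframe only through $g$.
\end{remark}

\subsection{Realisation of the cones}

It remains to see that all these cases occur. The relations \eqref{traces} turn out to be the only restrictions on $Q$.

\begin{proposition}\label{prop:real}
Let $v$ be a non-null covector of Minkowski space. Let $Q$ be a quadratic form with $Q(v)=0$, $\tr Q=-\mu v^2$ and $Q(dx^0)P(dx^0)\neq0$, where $P$ is defined as in \eqref{QP}. Then there are regular analytic data near $0\in\mathbb R^3$ that have these $v$ and $Q$ at the origin.
\end{proposition}

\begin{proof}
We first construct a first jet of $U$ at $0\in\mathbb R^4$, with $\theta^a=dx^a$, that satisfies $A=B=0$. Put $u^a=Q^{ab}v_b/v^2$ and
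\[
\beta^{ab}=Q^{ab}+u^av^b-v^au^b .
\]
Then $v_a\beta^{ab}=0$, so there are two-forms $T^b$ with $v\wedge\theta^a\wedge T^b=\beta^{ab}\vol$. The trace condition gives $v\wedge B=0$, so $B=v\wedge\omega$ for a two-form $\omega$. Replace $T^a$ by $T^a+v\wedge s^a$, where $\theta^a\wedge s_a=\omega$. This leaves $\beta$ unchanged and makes $B=0$. Finally, choose $dv_a=-v_a\tau$, so that $A=0$.

Extend this jet to analytic fields, and let $(\vartheta_*,v_*,K_*)$ be the triple they induce on $\{x^0=0\}$. It satisfies \eqref{con1} and \eqref{con2} at the origin. There $\bar v\neq0$, because $Q(v)=0\neq Q(dx^0)$. After a rotation we may assume $dx^1\wedge\bar v\neq0$. Choose constants $b_a$ with $\bar v\wedge dx^1\wedge b_a\vartheta_*^a\neq0$ at the origin, and let $J$ generate the rotations of the $(2,3)$-plane. Write $\pi=K-(\tr K)\gamma$, which determines $K$. We look for data of the form
\[
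\vartheta=e^{\phi}e^{\psi J}\vartheta_*,\qquad v_a=v_{*a}+f\,b_a,\qquad \pi=\pi_*+\sum_{j=1}^3\varpi_j\,dx^1dx^j .
\]
Note that $\gamma=e^{2\phi}\gamma_*$ does not depend on $\psi$.

Near the origin, \eqref{con1} can be solved for $\partial_1f$ and \eqref{con2} for $\partial_1\psi$. The tangential part of \eqref{con3} can then be solved for the $\partial_1\varpi_j$, and its normal part for $\partial_1^2\phi$. This is a Cauchy--Kovalevskaya system in the variable $x^1$, of second order in $\phi$ and of first order in the other unknowns. Solve it with zero data on $\{x^1=0\}$.

At the origin, the first two equations give $\partial_1f=\partial_1\psi=0$. So the value of $K$ and the first jet of $(\vartheta^a,v_a)$ at the origin are unchanged. By the last statement of Lemma \ref{lem:jet}, the new data have the prescribed $Q$ there, and they are regular nearby.
\end{proof}

\begin{corollary}\label{cor:mixed}
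For every $\mu\neq0$ there are analytic solutions with separated data, and analytic solutions with non-hyperbolic data. Both kinds exist on any given ball of $\mathbb R^4$, arbitrarily close in $C^\infty$ to the Minkowski solution $\theta^a=dx^a$, $v=0$.
\end{corollary}

\begin{proof}
For $c>0$ with $c^2\neq1$ and $c^2\neq1/3$, take $v=c\,dx^0+dx^1$ and
\[
Q=\rho\,\mathrm{diag}(-1,c^2,c^2,c^2),\qquad \rho=-\mu\,\frac{1-c^2}{1+3c^2}.
\]
The hypotheses of Proposition \ref{prop:real} hold, and
\[
P=-\frac\rho2\,\mathrm{diag}(1-3c^2,\,1+c^2,\,1+c^2,\,1+c^2).
\]
The squared speeds of the three cones are
\[
1,\qquad c^2,\qquad \frac{1+c^2}{3c^2-1}.
\]
For $c^2>1/3$ they are positive and distinct, so the data are separated near the origin. For $c^2<1/3$ the form $P$ is definite, so the data are non-hyperbolic. In both cases Theorem \ref{thm:main}(a) provides an analytic solution.

Multiplying $\theta$ by a positive constant, with the one-form $v$ fixed, multiplies the action by a constant. Let $\delta_\epsilon(x)=\epsilon x$, in coordinates with $\theta^a=dx^a$ at the origin. Then $(\epsilon^{-1}\delta_\epsilon^*\theta,\ \delta_\epsilon^*v)$ is a solution of the same type. As $\epsilon\to0$ it converges to $(dx^a,0)$ in $C^\infty$ on every ball.
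\end{proof}

\begin{thebibliography}{BBDH}

\bibitem[BBDH]{BBDH} S. Bahamonde, D. Blixt, K. F. Dialektopoulos and A. Hell, \emph{Revisiting stability in New General Relativity}, arXiv:2404.02972.

\bibitem[BD]{BD} J. Beltr\'an Jim\'enez and K. F. Dialektopoulos, \emph{Non-linear obstructions for consistent new general relativity}, JCAP \textbf{01}, 018 (2020).

\bibitem[CS]{CS} A. S. Cattaneo and M. Schiavina, \emph{The reduced phase space of Palatini--Cartan--Holst theory}, Ann. Henri Poincar\'e \textbf{20}, 445--480 (2019).

\bibitem[CNY]{CNY} H. Chen, J. M. Nester and H.-J. Yo, \emph{Acausal PGT modes and the nonlinear constraint effect}, Acta Phys. Polon. B \textbf{29}, 961 (1998).

\bibitem[CCN]{CCN} W.-H. Cheng, D.-C. Chern and J. M. Nester, \emph{Canonical analysis of the one-parameter teleparallel theory}, Phys. Rev. D \textbf{38}, 2656 (1988).

\bibitem[CB66]{CB66} Y. Choquet-Bruhat, \emph{Diagonalisation des syst\`emes quasi-lin\'eaires et hyperbolicit\'e non stricte}, J. Math. Pures Appl. \textbf{45}, 371--386 (1966).

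\bibitem[CB09]{CB09} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press (2009).

\bibitem[Dio]{Dio} P. Dionne, \emph{Sur les probl\`emes de Cauchy hyperboliques bien pos\'es}, J. Analyse Math. \textbf{10}, 1--90 (1962).

\bibitem[HS]{HS} K. Hayashi and T. Shirafuji, \emph{New general relativity}, Phys. Rev. D \textbf{19}, 3524 (1979).

\bibitem[HKS]{HKS} M. Hohmann, P. M. Kull and M. Saal, \emph{Bianchi cosmologies with four-dimensional groups of motion in New General Relativity}, arXiv:2611.26474.

\bibitem[Kop]{Kop} W. Kopczy\'nski, \emph{Problems with metric-teleparallel theories of gravitation}, J. Phys. A \textbf{15}, 493 (1982).

\bibitem[Lax]{Lax} P. D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. \textbf{24}, 627--646 (1957).

\bibitem[Ler]{Ler} J. Leray, \emph{Hyperbolic Differential Equations}, Institute for Advanced Study, Princeton (1953).

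\bibitem[LO]{LO} J. Leray and Y. Ohya, \emph{\'Equations et syst\`emes non-lin\'eaires, hyperboliques non-stricts}, Math. Ann. \textbf{170}, 167--205 (1967).

\bibitem[Miz]{Miz} S. Mizohata, \emph{Some remarks on the Cauchy problem}, J. Math. Kyoto Univ. \textbf{1}, 109--127 (1961).

\bibitem[M{\o}l]{Mol} C. M{\o}ller, \emph{On the crisis in the theory of gravitation and a possible solution}, Mat. Fys. Medd. Dan. Vid. Selsk. \textbf{39}, no. 13 (1978).

\bibitem[MN]{MN} F. M\"uller-Hoissen and J. Nitsch, \emph{Teleparallelism---a viable theory of gravity?}, Phys. Rev. D \textbf{28}, 718 (1983).

\bibitem[Nes]{Nes} J. M. Nester, \emph{Is there really a problem with the teleparallel theory?}, Class. Quant. Grav. \textbf{5}, 1003 (1988).

\bibitem[OINC]{OINC} Y. C. Ong, K. Izumi, J. M. Nester and P. Chen, \emph{Problems with propagation and time evolution in $f(T)$ gravity}, Phys. Rev. D \textbf{88}, 024019 (2013).

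\bibitem[Tay]{Tay} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser (1991).

\bibitem[TB]{TB} K. Tomonari and D. Blixt, \emph{Degrees of freedom of New General Relativity I: Type 2, Type 3, Type 5, and Type 8}, arXiv:2410.15056.

\bibitem[VZ]{VZ} G. Velo and D. Zwanziger, \emph{Noncausality and other defects of interaction Lagrangians for particles with spin one and higher}, Phys. Rev. \textbf{188}, 2218 (1969).

\end{thebibliography}
\end{document}
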